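\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large \bf Internal friction bounds the dephasing\\ of interacting tunneling systems}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the two-pulse echo decay of a tunneling system (TS) by the relaxational internal friction of its neighbors. The neighbors may have an arbitrary quantum Hamiltonian, so that transversal couplings, resonant pairs and phonons are included to all orders. For a glass made of many independent regions, each of any size, we bound the echo exponent from both sides. It is then quadratic in time, up to a factor 3, when the friction falls as $1/\omega$. It is linear in time, up to a logarithm, on the friction plateau. For longitudinally coupled TSs obeying a master equation, no interaction can shorten the coherence time below $0.989$ times the Gaussian decay time fixed by the friction. Hence the entangled clusters proposed by Nalbach give a Gaussian initial decay and cannot reconcile a fast echo decay with a small friction.
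\end{abstract}

\section{Introduction}

Glasses at low temperature contain tunneling systems (TSs) with broadly distributed tunneling elements $\Delta_0$ and asymmetries $\Delta$ \cite{TM}. A two-pulse echo measures the phase memory of selected TSs, which we call probes. This memory is limited mainly by thermal flips of neighbors, which shift the splitting of the probe through a $1/r^3$ interaction. The theory of this spectral diffusion treats the neighbors as independent classical two-state fluctuators \cite{KA,BH,SD,Mat}. It gives a Gaussian decay when the pulse separation $t$ is short compared with their minimal relaxation time $\tau_{min}$, and an exponential decay when it is long.

The same flips cause internal friction. Echo data, however, seem to require a much shorter $\tau_{min}$ than friction data allow. Nalbach \cite{Nal} discussed this conflict and attributed it to clusters formed by the probe and all neighbors whose coupling exceeds their linewidth. Keeping only longitudinal couplings, he found a purely exponential decay with a rate $\Gamma_{ww}\propto T\ln(T/\Delta_{0min})$. He left the observed initial Gaussian decay open. Other explanations invoke the transversal couplings, which produce resonant pairs and additional relaxation \cite{BKMP}. An additional rate linear in $T$ does fit echo data, although with a prefactor far above the theoretical estimate \cite{Bur}.

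Recent work on interacting baths uses classical noise, with a continuing debate between Gaussian and telegraph statistics \cite{Dav}, or numerical cluster approximations \cite{Yu}. Non-perturbative echo bounds exist for hyperfine baths \cite{She}. We know of no such bound in terms of the linear response of an interacting bath. Perturbation theory cannot supply one, because the neighbors that matter shift the phase of the probe by order one.

In the following we prove such bounds. We borrow three ideas. A Lorentzian average amounts to an imaginary energy \cite{Llo}. A thermal state can be treated as the vector $\rho^{1/2}$ \cite{TFD}. A level shift is conjugate to the time spent in that level \cite{SB}.

\section{Interacting tunneling systems}

We set $\hbar=k_B=1$ and $\beta=1/T$. Let $\sigma_i$ be the Pauli matrix of neighbor $i$ along its energy axis, called $\sigma_x^{(i)}$ in ref.~\cite{Nal}. With the probe in its initial state, the environment has the Hamiltonian
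\begin{equation}\label{H}
H=-\tfrac12\sum_{i=1}^N\epsilon_i\sigma_i+H_{int}.
\end{equation}
Here $H_{int}$ is {\sl arbitrary}. It may contain all four TS--TS coupling terms of ref.~\cite{Nal}, the phonons and their coupling to the TSs. We truncate the phonons to make the Hilbert space finite-dimensional. No constant below depends on its dimension.

The probe couples longitudinally, so flipping it adds
\[
V=\tfrac12\sum_iv_i\sigma_i
\]
to $H$. We assume ideal pulses acting only on the probe, and omit the probe's own relaxation. With $U_v=e^{-i(H+V)t}$ and $\rho\propto e^{-\beta H}$, the echo amplitude at time $2t$ is
\begin{equation}\label{A}
A(v)=\Tr\big[\rho\,U_0^\dagger U_v^\dagger U_0U_v\big].
\end{equation}
This includes the back-action of the probe on its neighbors. A bar will denote the disorder average.

For a dipolar coupling $v_i=C_i/r^3$ in a volume $\mathcal V$, the distribution of $v_i$ has the tail $\kappa_i/(\pi v_i^2)$, where
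\begin{equation}\label{kappa}
\kappa_i=\frac{2\pi^2}{3}\,\frac{\langle|C_i|\rangle}{\mathcal V}
\end{equation}
and the brackets denote the angular mean. This is the $1/J^2$ law of ref.~\cite{Nal}. We first take the $v_i$ independent, with the Lorentzian densities $\kappa_i/[\pi(v_i^2+\kappa_i^2)]$. Theorems 3 and 4 treat actual positions.

\paragraph{Internal friction.}
Let $E_a$ and $p_a$ be the energies and Boltzmann weights of $H$. For $\omega>0$ define
\begin{equation}\label{chi}
\chi_i''(\omega)=\pi\sum_{a,b}(p_a-p_b)|\langle a|\sigma_i|b\rangle|^2\,\delta(\omega-E_b+E_a),
\qquad \Lambda(\omega)=\sum_i\kappa_i\chi_i''(\omega).
\end{equation}
Our theorems involve only $\Lambda$, which is essentially the relaxational friction $Q^{-1}$.

To see this, let a strain couple to $\sum_i\lambda_i\sigma_i$. If the signs of the $\lambda_i$ are random, cross terms average out and $Q^{-1}=\sum_i\lambda_i^2\chi_i''/(\varrho c^2\mathcal V)$, with mass density $\varrho$ and sound velocity $c$. The elastic interaction with a probe $\alpha$ has $\langle|C_i|\rangle=a_0|\lambda_\alpha\lambda_i|/(\varrho c^2)$, where $a_0$ is a geometrical factor. Thus
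\begin{equation}\label{Q}
\Lambda(\omega)=\frac{2\pi^2a_0}{3}\,\frac{|\lambda_\alpha|}{\lambda_*(\omega)}\,Q^{-1}(\omega),
\qquad
\lambda_*=\frac{\sum_i\lambda_i^2\chi_i''}{\sum_i|\lambda_i|\chi_i''}.
\end{equation}
Only the ratio of the probe coupling to a loss-weighted mean coupling enters. The density and the relaxation rates of the TSs have dropped out.

\paragraph{Upper bound on the decay.}
Define
\begin{equation}\label{g}
g(t)=\int_0^\infty\frac{d\omega}{2\pi}\,\Lambda(\omega)
\left[t\tanh\frac{\beta\omega}{4}+\frac{t-\omega^{-1}\sin\omega t}{\sinh(\beta\omega/2)}\right].
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\sl For every $H$, every temperature and independent Lorentzian couplings,
\begin{equation}\label{T1}
1-\re\bar A\le 4g(t).
\end{equation}
For $g\le2$ the right side can be replaced by $4g/(1+g/2)^2$.}

\medskip
We need an elementary estimate, a relative of Julia's lemma in function theory.

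\medskip\noindent{\bf Lemma.} {\sl Let $\dot\phi=-K(s)\phi$ with Hermitian $K(s)\ge0$ and a unit vector $\phi(0)=\xi$. Put $k=\int_0^t\langle\xi,K(s)\xi\rangle ds$. Then
\[
\|\phi(t)\|\ge\re\langle\xi,\phi(t)\rangle\ge\frac{2-k}{2+k}.
\]}

\noindent{\sl Proof.} Let $x=\re\langle\xi,\phi(t)\rangle$, so that $|x|\le\|\phi(t)\|$. We have
\[
1-x=\int_0^t\re\langle\xi,K\phi\rangle ds,\qquad
\int_0^t\langle\phi,K\phi\rangle ds=\frac{1-\|\phi(t)\|^2}{2}\le\frac{1-x^2}{2}.
\]
The Cauchy--Schwarz inequality gives $(1-x)^2\le k(1-x^2)/2$. Hence $1-x\le k(1+x)/2$. \hfill$\square$

\medskip\noindent{\sl Proof of Theorem 1.} We treat operators as vectors with $\langle X,X'\rangle=\Tr X^\dagger X'$. Then $\xi=\rho^{1/2}$ is a unit vector. Write $X(s)=e^{iHs}Xe^{-iHs}$. Since $\rho$ commutes with $U_0$,
\begin{equation}\label{GG}
A=\langle G\xi,G'\xi\rangle,\qquad G=U_0^\dagger U_v,\qquad G'=U_vU_0^\dagger .
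\end{equation}
The operators $G$ and $G'$ are the time-ordered exponentials of $-iV(s)$ over $[0,t]$ and $[-t,0]$, respectively. We compare both $G\xi$ and $G'\xi$ with $\zeta=\xi e^{-iVt}$.

Define the maps
\[
S_iX=X\sigma_i,\qquad N_i(s)X=\tfrac12\big(X-\sigma_i(s)X\sigma_i\big).
\]
The $S_i$ are commuting Hermitian involutions. The $N_i(s)$ are orthogonal projectors and commute with all $S_j$. Now $\langle\zeta,G\xi\rangle=\langle\xi,\phi(t)\rangle$, where $\phi(t)=G\xi e^{iVt}$ solves
\begin{equation}\label{phi}
\dot\phi=-i\big(V(s)\phi-\phi V\big)=i\sum_jv_jS_jN_j(s)\,\phi,\qquad\phi(0)=\xi .
\end{equation}

On a joint eigenspace $S_j=m_j=\pm1$, the solution depends on the variables $z_j=m_jv_j$, which are again independent Lorentzians. It is entire in each $z_j$. Since $N_j\ge0$, it is bounded when all $\mathrm{Im}\,z_j\ge0$. By the Poisson formula for the half-plane, the average replaces each $z_j$ by $i\kappa_j$. Therefore $\bar\phi$ obeys the equation of the Lemma with $K=\sum_j\kappa_jN_j(s)$, on every eigenspace.

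It remains to evaluate $k$. In the eigenbasis of $H$,
\begin{align}
P_j(s):=\langle\xi,N_j(s)\xi\rangle
&=\sum_{E_b>E_a}|\langle a|\sigma_j|b\rangle|^2
\Big[\frac{p_a+p_b}{2}-\sqrt{p_ap_b}\,\cos(E_b-E_a)s\Big]\nonumber\\
&=\int_0^\infty\frac{d\omega}{2\pi}\,\chi_j''(\omega)\,
\frac{\cosh(\beta\omega/2)-\cos\omega s}{\sinh(\beta\omega/2)} .\label{P}
\end{align}
Hence $k=\sum_j\kappa_j\int_0^tP_j\,ds=g$, and
\[
\re\overline{\langle\zeta,G\xi\rangle}\ge\cos\theta:=\frac{2-g}{2+g}.
\]
The same holds for $G'$, because $P_j$ is even in $s$.

With the real scalar product $\re\overline{\langle\cdot,\cdot\rangle}$, the unit vectors $G\xi$ and $G'\xi$ both lie within the angle $\theta$ of $\zeta$. For $g\le2$ this gives $\re\bar A\ge\cos2\theta=1-4g/(1+g/2)^2$. For $g>2$, eq.~(\ref{T1}) is trivial. \hfill$\square$

\paragraph{Bounds from both sides.}
A lower bound on the decay needs some spatial independence. Otherwise all flips could occur in rare global events, which leave most echoes intact. We therefore let the glass consist of $M$ uncoupled copies of one region described by eq.~(\ref{H}). The region may be arbitrarily large. As the volume grows by the factor $M$, each $\kappa_i$ becomes $\kappa_i/M$, and $\Lambda$ is unchanged.

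\medskip\noindent{\bf Theorem 2.} {\sl As $M\to\infty$, $|\bar A|\to e^{-\Phi(t)}$, where
\begin{equation}\label{T2}
\frac{4}{\pi t}\int_0^\infty d\omega\,\Lambda(\omega)\coth\frac{\beta\omega}{2}\,
\frac{\sin^4(\omega t/2)}{\omega^2}\;\le\;\Phi(t)\;\le\;4g(t).
\end{equation}
The constant on the left is optimal. The constant on the right cannot be lowered below 3.}

\medskip\noindent{\sl Proof.} The total amplitude is $\bar A_1^M$, where $A_1$ belongs to one region. All derivatives of $A_1(v)$ are bounded for real $v$. Write the average over $v_i$ as evaluation at $v_i=0$ plus a remainder $r_i$. Then
\[
M\,r_iF=\frac{\kappa_i}{2\pi}\int dv\,\frac{F(v)+F(-v)-2F(0)}{v^2+\kappa_i^2/M^2}.
\]
This is bounded uniformly in $M$ in terms of $\sup|F|$ and $\sup|F''|$, and it converges as $M\to\infty$. Terms with two or more remainders are thus $O(M^{-2})$. It follows that $|\bar A_1|^M\to e^{-\Phi}$ with
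\[
\Phi=\lim_{M\to\infty}M(1-\re\bar A_1)=\sum_i\kappa_i\Phi_i,\qquad
\Phi_i=\int\frac{dv}{\pi v^2}\,\big(1-\re A_1(ve_i)\big).
\]
Here $ve_i$ means that only neighbor $i$ is coupled. Theorem 1 for one region gives $\Phi\le4g$.

For the lower bound, put $F(v)=(G-G')\xi/v$ for the coupling $ve_i$. By eq.~(\ref{GG}), $\Phi_i=\int\|F\|^2dv/2\pi$. The function $F$ is square integrable, entire, and of exponential type at most $t/2$. By the Paley--Wiener theorem its Fourier transform is supported in an interval of length $t$. The Cauchy--Schwarz inequality then gives $\|F(0)\|^2\le t\Phi_i$. Finally,
\[
F(0)=-\frac i2\int_0^t\big[\sigma_i(s)-\sigma_i(s-t)\big]\xi\,ds,
\]
and in the eigenbasis of $H$
\[
\|F(0)\|^2=\frac4\pi\int_0^\infty d\omega\,\chi_i''(\omega)\coth\frac{\beta\omega}2\,\frac{\sin^4(\omega t/2)}{\omega^2}.
\]

To test the constants, take one spin with $H=b\sigma_z/2$ and $\sigma_1=\sigma_x$. With $\nu^2=b^2+v^2$,
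\[
1-\re A_1=2\,\frac{v^2}{\nu^2}\,\sin^2\frac{bt}{2}\,\sin^2\frac{\nu t}{2}.
\]
To leading order as $b\to0$, both $\Phi$ and the left side of eq.~(\ref{T2}) equal $\kappa_1b^2t^3/4$. In the same limit $g=\kappa_1b^2(t^3/12+\beta^2t/16)$, so $\Phi/g\to3$ for $t\gg\beta$. \hfill$\square$

\paragraph{Actual positions.}
In a glass the $v_i$ are correlated with each other and with $H_{int}$, since two neighbors close to the probe are close to each other. We now fix all positions $r_i$ and $H_{int}$. We place the probe uniformly at $r\in\mathcal V$ and set $v_i=\pm C_i/|r-r_i|^3$ with independent random signs. The $C_i$ may depend on direction. Use $1-\prod_i\cos x_i\le\sum_i(1-\cos x_i)$ and
\begin{equation}\label{dip}
\int d^3r\,\big[1-\cos(Cy/r^3)\big]=\frac{2\pi^2}{3}\langle|C|\rangle\,|y|.
\end{equation}
For all $y\in\mathbb R^N$ these give
\begin{equation}\label{cond}
\overline{1-\cos v\cdot y}\le\sum_i\kappa_i|y_i| .
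\end{equation}

The broad distribution of splittings now takes over the role of the Lorentzian average. Let the $\epsilon_i$ be independent of each other and of $v$, with a bounded density $q$ on the real line. A negative $\epsilon_i$ only relabels the two states. Put
\[
t_0^2=\int\big[(\sqrt q\,)'\big]^2d\epsilon+\frac\beta4\sup q,\qquad \eta=t_0\sum_i\kappa_i ,
\]
and assume that $t_0$ is finite.

\medskip\noindent{\bf Theorem 3.} {\sl If eq.~(\ref{cond}) holds and $\Lambda$ is averaged over the splittings, then for every $H_{int}$
\begin{equation}\label{T3}
1-\re\bar A\le4\big(\sqrt{g(t)+\eta}+\sqrt\eta\,\big)^2 .
\end{equation}}

The correction $\eta$ does not depend on time and is proportional to the coupling of the probe. For $g\gg\eta$ we recover eq.~(\ref{T1}).

\medskip\noindent{\sl Proof.} We work with square-integrable operator-valued functions of $\epsilon=(\epsilon_1,\dots,\epsilon_N)$. Define the unit vector $\Psi$, the unitary map $W$ and the shift $D_v$ by
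\begin{gather*}
\Psi(\epsilon)=\xi(\epsilon)\prod_i\sqrt{q(\epsilon_i)},\qquad
W(\epsilon)X=e^{-iH(\epsilon)t}\,X\,e^{-it\sum_i\epsilon_i\sigma_i/2},\\
(D_v\Xi)(\epsilon)=\Xi(\epsilon-v).
\end{gather*}
Since $H(\epsilon)+V=H(\epsilon-v)$, we have $\|G\xi-\zeta\|=\|[W(\epsilon-v)-W(\epsilon)]\xi\|$. Moreover,
\[
[W(\epsilon-v)-W(\epsilon)]\Psi=(D_v-1)W\Psi-W(\epsilon-v)(D_v-1)\Psi .
\]
Introduce the self-adjoint operators $Y_j=iS_j\,\partial/\partial\epsilon_j$. Plancherel's theorem and eq.~(\ref{cond}) show that the $v$-average of $\|(D_v-1)\Xi\|^2$ is at most $2\sum_j\kappa_j\langle|Y_j|\rangle_\Xi$, for any $\Xi$. The root mean square $d$ of $\|G\xi-\zeta\|$ therefore obeys
\begin{equation}\label{d}
d\le\Big(2\sum_j\kappa_j\langle|Y_j|\rangle_{W\Psi}\Big)^{1/2}
+\Big(2\sum_j\kappa_j\langle|Y_j|\rangle_{\Psi}\Big)^{1/2}.
\end{equation}

We first bound the change of $\langle|Y_j|\rangle$ under $W$. Differentiating $W$ gives $W^\dagger Y_jW=Y_j+\int_0^tN_j(s)ds$, so $\langle Y_j\rangle$ increases by $\int_0^t\bar P_j\,ds$. On the eigenspace $S_j=\pm1$, $W$ depends on $\epsilon_j$ only through a term $\pm\epsilon_j(1\mp\sigma_j)/2$ in the Hamiltonian. It is thus bounded and analytic in the lower or upper half-plane, respectively. By the Paley--Wiener theorem it maps each spectral subspace $\{Y_j\ge y\}$ into itself. Consequently
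\[
\|1_{\{Y_j<y\}}W\Psi\|^2\le\|1_{\{Y_j<y\}}\Psi\|^2 .
\]
Integration over $y<0$ shows that the mean of the negative part $Y_j^-$ does not increase. Since $|Y_j|=Y_j+2Y_j^-$,
\begin{equation}\label{Y}
\langle|Y_j|\rangle_{W\Psi}\le\langle|Y_j|\rangle_\Psi+\int_0^t\bar P_j\,ds .
\end{equation}

Next we bound $\langle|Y_j|\rangle_\Psi\le\|\partial_j\Psi\|$. The inequality $(\sqrt x-\sqrt{x'})^2\le\frac14(x-x')\ln(x/x')$, applied in the eigenbases of two density matrices, gives
\[
\|\rho^{1/2}-\rho'^{1/2}\|^2\le\tfrac14\Tr(\rho-\rho')(\ln\rho-\ln\rho').
\]
For neighboring values of $\epsilon_j$ this reads $\|\partial_j\xi\|^2\le(\beta/8)\,\partial_j\Tr\rho\sigma_j$. As $|\Tr\rho\sigma_j|\le1$, the average over $q$ is at most $\beta\sup q/4$. The cross term in $\|\partial_j\Psi\|^2$ vanishes because $\|\xi\|=1$. Hence $\|\partial_j\Psi\|\le t_0$.

Equations (\ref{d}) and (\ref{Y}) now give $d\le\sqrt{2(g+\eta)}+\sqrt{2\eta}$. The same bound holds for $G'$. Indeed, $G'(t)^\dagger=G(-t)$, so $\|G'\xi-\zeta\|$ equals $\|G\xi-\zeta\|$ at time $-t$, where the argument applies with $-Y_j$ in place of $Y_j$. Finally we use $2(1-\re A)=\|G\xi-G'\xi\|^2$ and the triangle inequality. \hfill$\square$

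\paragraph{Longitudinal clusters.}
For the cluster model of ref.~\cite{Nal} the bound can be made nearly exact. The Hamiltonian is now diagonal in the configurations $m=(m_1,\dots,m_N)$, with Gibbs weights $\mu(m)$ and interactions of any strength. Phonons flip neighbor $i$ at rates $w_i(m)$ that obey detailed balance. As in ref.~\cite{Nal}, the influence of the probe on these rates is neglected. We allow them to depend on all other neighbors.

The generator is $(Lf)(m)=\sum_iw_i(m)[f(m^i)-f(m)]$, where $m^i$ has spin $i$ flipped. It is Hermitian and nonpositive in $\ell^2(\mu)$. The echo is
\begin{equation}\label{Acl}
A=\langle1,e^{t(L-iV)}e^{t(L+iV)}1\rangle=\|e^{t(L+iV)}1\|^2 .
\end{equation}
Let $\bar w_i=\sum_m\mu(m)w_i(m)$ be the mean flip rate. The susceptibilities are $\chi_{ij}''=\beta\omega\langle\sigma_i,-L(\omega^2+L^2)^{-1}\sigma_j\rangle$. At high frequency
\[
\omega\chi_{ij}''\to\beta\langle\sigma_i,-L\sigma_j\rangle=2\beta\bar w_i\delta_{ij}.
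\]
In this limit eq.~(\ref{Q}) holds without random signs, and
\begin{equation}\label{R}
R:=\lim_{\omega\to\infty}\omega\Lambda(\omega)=2\beta\sum_i\kappa_i\bar w_i,
\qquad \tau_G:=\sqrt{\frac{2}{RT}}\,.
\end{equation}

\medskip\noindent{\bf Theorem 4.} {\sl For every sample,
\begin{equation}\label{h}
A\ge\Big(\frac{2-h}{2+h}\Big)^2\quad\mbox{if}\quad
h:=\sum_i\bar w_i\int_0^t(1-\cos v_is)\,ds\le2 .
\end{equation}
For dipolar couplings of any signs, the average over the position of the probe obeys
\begin{equation}\label{T4}
\bar A\ge\Big(\frac{4\tau_G^2-t^2}{4\tau_G^2+t^2}\Big)^2,\qquad t\le2\tau_G .
\end{equation}
Thus $\bar A$ cannot reach $1/e$ before $t=2\sqrt{\tanh(1/4)}\,\tau_G>0.989\,\tau_G$.}

\medskip\noindent{\sl Proof.} The vector $\phi(s)=e^{-iVs}e^{s(L+iV)}1$ satisfies the Lemma with $K(s)=-e^{-iVs}Le^{iVs}$. A flip of spin $i$ changes $V$ by $\pm v_i$, so
\[
\langle1,K(s)1\rangle=\tfrac12\sum_i\bar w_i\,|1-e^{iv_is}|^2 .
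\]
Hence $k=h$, and eq.~(\ref{h}) follows from $A=\|\phi(t)\|^2$. Equation (\ref{dip}) gives $\bar h\le\sum_i\kappa_i\bar w_it^2/2=t^2/(2\tau_G^2)$. The bound in eq.~(\ref{h}), continued by zero for $h>2$, is a convex and nonincreasing function of $h$. Jensen's inequality yields eq.~(\ref{T4}). \hfill$\square$

\medskip
Independent slow neighbors give the known law $\bar A=\exp(-t^2/\tau_G^2)$ \cite{KA,BH}. The bound on the coherence time is therefore optimal to about one percent.

\section{Discussion and Summary}

Both observed decay laws follow from the shape of the friction, whatever the interactions are. Suppose that $\Lambda\le R/\omega$, and that $\Lambda$ vanishes above a cutoff $\Omega\ge4T$. Inserting $\sinh x\ge x$ and $\tanh x\le\min(x,1)$ in eq.~(\ref{g}) gives
\[
4g\le RTt^2+\frac{2Rt}{\pi}\Big(1+\ln\frac{\Omega}{4T}\Big).
\]
The last term is negligible once $Tt$ exceeds the logarithm by far, as in echo experiments. If $\Lambda=R/\omega$ in a wide window around $\omega=1/t$, Theorem 2 gives to leading order
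\begin{equation}\label{gauss}
\tfrac13RTt^2\le\Phi\le RTt^2 .
\end{equation}
This is the Gaussian law. It excludes the $t^{3/2}$ law that Gaussian noise with the same spectrum would give \cite{Dav}.

Suppose instead that $1/t$ lies well inside a plateau $\Lambda=\Lambda_0$, with $\Lambda\le\Lambda_0\min(1,\omega_1/\omega)$ everywhere and $\omega_1\ln(\Omega/T)\ll T$. Then, to leading order,
\begin{equation}\label{expo}
\frac{2\ln2}{\pi}\,\Lambda_0Tt\le\Phi\le\frac4\pi\,\Lambda_0Tt\,\big[\ln(\omega_1t)+O(1)\big].
\end{equation}
This is the exponential law with a rate linear in $T$, up to the logarithm. The cutoff $\Delta_{0min}$ does not appear.

Equation (\ref{h}) shows where the logarithm in $\Gamma_{ww}$ comes from. For $|v_i|$ large compared with the linewidth $\gamma_i$, the eigenvalues of $L+iV$ do contain the flip rates of neighbor $i$, as found in ref.~\cite{Nal}. Adding these rates amounts to dropping $\cos v_is$ for all $|v_i|>\gamma_i$. The probability of such a coupling is proportional to $1/\gamma_i$, so every thermal TS then contributes equally, however slow it is. But the cosine may be dropped only for $|v_i|t\gg1$. For $\gamma_i<|v_i|\ll1/t$ the echo refocuses the shift, and the contribution to $h$ is $\bar w_iv_i^2t^3/6$ rather than $\bar w_it$. By eq.~(\ref{T4}), $1-\bar A\le t^2/\tau_G^2$. An exponential decay with $\Gamma_{ww}\tau_G\gg1$ is thus impossible in that model.

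Our results have limits. The probe couples only longitudinally, and the lower bound on the decay assumes independent regions and couplings. The correction in Theorem 3 vanishes for weakly coupled probes, but it need not be numerically small for typical ones. The function $g$ contains the friction at all frequencies, including virtual transitions up to the cutoff. Theorems 1--3 are therefore informative for the effective low-energy Hamiltonian, and a measurement at a single frequency does not fix $g$.

We have not resolved the experimental conflict, but we have narrowed its possible causes. If an echo decays faster than the bounds allow, then friction is present at frequencies that were not measured, or $\lambda_*$ is much smaller than $|\lambda_\alpha|$, or the decay has a source outside the model. Interactions among the neighbors, including resonant pairs, can speed up the dephasing beyond these bounds only by also raising the friction.

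\begin{thebibliography}{99}
\bibitem{TM} W. A. Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972); P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. {\bf 25}, 1 (1972).
\bibitem{KA} J. R. Klauder and P. W. Anderson, Phys. Rev. {\bf 125}, 912 (1962).
\bibitem{BH} J. L. Black and B. I. Halperin, Phys. Rev. B {\bf 16}, 2879 (1977).
\bibitem{SD} P. Hu and L. R. Walker, Phys. Rev. B {\bf 18}, 1300 (1978); R. Maynard, R. Rammal and R. Suchail, J. Physique Lett. {\bf 41}, L291 (1980); B. D. Laikhtman, Phys. Rev. B {\bf 31}, 490 (1985).
\bibitem{Mat} S. Matityahu, A. Shnirman, G. Sch\"on and M. Schechter, arXiv:1602.01453.
\bibitem{Nal} P. Nalbach, {\sl Dephasing of interacting tunneling systems}, arXiv:cond-mat/0107157.
\bibitem{BKMP} A. L. Burin, Yu. Kagan, L. A. Maksimov and I. Ya. Polishchuk, Phys. Rev. Lett. {\bf 80}, 2945 (1998).
\bibitem{Bur} A. L. Burin et al., Europhys. Lett. {\bf 104}, 57006 (2013), arXiv:1208.2883.
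\bibitem{Dav} E. J. Davis et al., arXiv:2103.12742.
\bibitem{Yu} X. Yu, J. Nagura, S. Wang, E. J. Villafranca, P. C. Maurer and G. Galli, arXiv:2611.08830.
\bibitem{She} N. Shenvi, R. de Sousa and K. B. Whaley, arXiv:cond-mat/0410308.
\bibitem{Llo} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{TFD} Y. Takahashi and H. Umezawa, Collective Phenomena {\bf 2}, 55 (1975).
\bibitem{SB} D. Sokolovski and L. M. Baskin, Phys. Rev. A {\bf 36}, 4604 (1987).
\end{thebibliography}

\end{document}
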